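\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Levalg}{\mathrm{LevAlg}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\val}{val}

\title{The number of components of a family of\\ height three level algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of any characteristic, and let $\Levalg(H)$ parametrize the graded Artinian level quotients of $k[x,y,z]$ with Hilbert function $H$. Denote by $N_t(j)$ the largest number of irreducible components of $\Levalg(H)$, over all $H=(1,3,\ldots,t)$ of socle degree $j$ and type $t$. It is known that $N_1(j)=1$. Boij and Iarrobino proved, in characteristic zero and for odd $j$, a lower bound for $N_3(j)$ that is linear in $j$.

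We determine the order of growth of $\log N_t(j)$ for every type $t\ge2$. There is an absolute constant $c>0$ such that, for $t$ fixed and $j$ large,
\[
c\,j^2\log j\le \log N_t(j)\le (t+o(1))\,j^2\log j
\]
(Theorem \ref{main}). Thus already in type two, the first case where reducibility is possible, B\'ezout's bound for the number of components is sharp up to a constant in the exponent.
\end{abstract}

\section{Introduction}
Section \ref{history} reviews what is known about the components of families of level algebras. Section \ref{flat} contains a lifting lemma for ideals of points in the plane. In Section \ref{param} we bound the number of components from above, and explain how we compare the components of two schemes. Section \ref{results} states the result and outlines the proof.

Throughout, $k$ is algebraically closed, $R=k[x,y,z]$, and $r_i=\dim_kR_i=\binom{i+2}{2}$. A graded Artinian quotient $A=R/I$ is \emph{level} of \emph{socle degree} $j$ and \emph{type} $t$ if its socle is $A_j$ and $\dim_kA_j=t$. The level quotients with Hilbert function $H=(h_0,\ldots,h_j)$ form an open subscheme $\Levalg(H)$ of the scheme of all graded quotients with that Hilbert function. We write $\nu(X)$ for the number of irreducible components of a scheme $X$, and put
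\[
N_t(j)=\max\{\nu(\Levalg(H)) : H=(1,3,h_2,\ldots,h_j),\ h_j=t\}.
\]

\subsection{Components of families of level algebras.}\label{history}
In two variables $\Levalg(H)$ is irreducible \cite{I2,ChGe}. In three variables and type one it is irreducible by S.~Diesel \cite{Di} and smooth by J.-O.~Kleppe \cite{Kle1}. So height three and type two is the first place to look for several components. Kleppe found two components for $H=(1,3,6,10,14,10,6,2)$, as A.~Iarrobino had conjectured, and obtained infinitely many further reducible examples by liaison \cite[Example 49, Remark 50]{Kle2}. Other type two examples, due to M.~Boij and Iarrobino, are announced in \cite{BI,Kle2}.

The work closest to ours is \cite[Theorem 2.10, Remark 2.11]{BI}. There Boij and Iarrobino give, in characteristic zero and for each $a\ge3$, a type three Hilbert function of socle degree $2a-1$ whose family has at least $(1-1/\sqrt2)a$ components. We know of no faster rate of growth in the literature for a fixed type in height three. We use two ideas from their proof: a level algebra can be built from a partition of a finite subscheme of $\PP^2$, and it remembers the common factors of the graded pieces of its ideal.

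\subsection{Ideals of points in flat families.}\label{flat}
For a finite scheme $Z\subset\PP^2$ we let $I_Z$ be its saturated ideal, $\reg Z$ the regularity of $I_Z$, and $k[Z]=H^0(\OO_Z)$. A form gives an element of $k[Z]$ on dividing by a power of a linear form that vanishes nowhere on $Z$. We use the following standard facts. The map $R_i\to k[Z]$ is onto for $i\ge\reg Z-1$. The generators of $I_Z$ have degree at most $\reg Z$, and their relations have degree at most $\reg Z+1$. Regularity does not increase on passing to a subscheme, is subadditive on disjoint unions, and is $a+b-1$ for a complete intersection of type $(a,b)$.

Let $\Lambda=k[[s]]$, $K=k((s))$ and $\tilde R=\Lambda[x,y,z]$. An \emph{arc} of a scheme $X$ at a closed point $\xi$ is a $\Lambda$-point reducing to $\xi$. A \emph{lift} of a form, point or matrix is an object of the same kind over $\Lambda$ that reduces to it; lifts carry a tilde. A \emph{flat lift} of a graded ideal $I$ is a graded ideal $\tilde I\subset\tilde R$ reducing to $I$, with $\tilde R/\tilde I$ flat over $\Lambda$. So the arcs of $\Levalg(H)$ at $R/I$ are the flat lifts of $I$. A flat lift of $I_Z$ defines a flat lift $\tilde Z$ of $Z$, whose ring of functions we denote by $\Lambda[\tilde Z]$.

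A map of finite free $\Lambda$-modules has \emph{constant rank} if its rank over $K$ equals the rank of its reduction. Equivalently, every element of the kernel of the reduction lifts to the kernel. We apply the term to an element of $\Lambda[\tilde Z]$ acting by multiplication. Such an element then has constant rank on each connected component of $\tilde Z$.

The next lemma is a standard application of the Hilbert--Burch theorem \cite[Theorem 20.15]{Ei}. For related statements see \cite{Kle2}.

\begin{lemma}\label{HB}
Let $Y\subset\PP^2$ be finite, let $v\in (R_e)^t$ be nonzero, and let $n\ge e+\reg Y+1$. Let $\tilde U\subset\tilde R^t$ be a graded submodule such that, for $i\le n$, $\tilde U_i$ is a direct summand of $(\tilde R_i)^t$ reducing to $(I_Yv)_i$. Then there are a lift $\tilde v$ and a flat lift $\tilde I_Y$ such that $\tilde U$ and $\tilde I_Y\tilde v$ agree in degrees at most $n$.
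\end{lemma}
\begin{proof}
For $Y$ empty this is Nakayama's lemma. Otherwise let $M$ be a Hilbert--Burch matrix of $I_Y$, with signed maximal minors $g_a$. Lift the $g_av$ to elements $\gamma_a\in\tilde U$. They generate $\tilde U$ in degrees at most $n$, so all their relations in these degrees lift. Hence $M$ has a lift $\tilde M$ with $(\gamma_a)\tilde M=0$. The signed maximal minors $\tilde g_a$ of $\tilde M$ generate a flat lift of $I_Y$, since every relation among the $g_a$ lifts. They have no common factor in the factorial ring $\tilde R$, so the row $(\tilde g_a)$ generates the left kernel of $\tilde M$. Therefore $\gamma_a=\tilde g_a\tilde v$ for a lift $\tilde v$ of $v$.
\end{proof}

\subsection{Parametrization, and counting components.}\label{param}
By Macaulay duality a level algebra of type $t$ and socle degree $j$ is given by $t$ independent functionals $\lambda_1,\ldots,\lambda_t$ on $R_j$, through
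\begin{equation}\label{dual}
I_e=\{g\in R_e:\lambda_i(gR_{j-e})=0\text{ for all }i\}
\end{equation}
(see \cite{ChGe}). We use B\'ezout's inequality in the following form: a closed subset of $\Aff^n$ defined by any number of polynomials of degree at most $D$ has at most $D^n$ components \cite[Proposition 2.3]{HS}.

\begin{lemma}\label{upper}
We have $N_t(j)\le r_j^{\,tr_j}$.
\end{lemma}
\begin{proof}
The tuples $(\lambda_i)\in\Aff^{tr_j}$ giving the Hilbert function $H$ are those for which each map $R_e\to(R_{j-e}^*)^t$ has rank $h_e$. They form an open subset of a closed set defined by minors of degree at most $r_j$. With its reduced structure, this subset maps onto $\Levalg(H)$.
\end{proof}

For the lower bound we will recover the solutions of a system of equations from level algebras.

\begin{definition}
Let $X$ be a $k$-scheme of finite type. A \emph{decoding} on $X$ is a collection of maps $\delta:X(L)\to L^n$, one for each field $L\supset k$, compatible with $k$-embeddings of fields. Let $X'\subset\Aff^n$ be locally closed. A closed point $\xi\in X$ \emph{encodes} $\xi'\in X'$ if $\delta$ takes the $K$-point of every arc of $X$ at $\xi$ to the $K$-point of an arc of $X'$ at $\xi'$.
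\end{definition}

Our decodings are procedures made of linear algebra and greatest common divisors, so they commute with field extension. Where a procedure fails we give it the value $0$. To verify that $\xi$ encodes $\xi'$ we may replace $K$ by a finite extension, which is again a field of Laurent series. We do so without changing notation.

\begin{lemma}\label{compare}
If every component of $X'$ has an encoded point lying on no other component, then $\nu(X')\le\nu(X)$.
\end{lemma}
\begin{proof}
Suppose that $\xi_1,\xi_2$ encode $\xi_1',\xi_2'$ and lie on one component of $X$. Choose a smooth connected curve $C\to X$ with points $c_i\mapsto\xi_i$, and let $\eta\in X(k(C))$ be its generic point. Completing at $c_i$, we see that $\delta(\eta)$ is a point of $X'(k(C))$ that is regular at $c_i$ with value $\xi_i'$. So $\xi_1',\xi_2'$ lie on one component of $X'$.
\end{proof}

\subsection{Questions and Results}\label{results}
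The theorem of Boij and Iarrobino raises two questions.
\begin{enumerate}[i.]
\item For which types $t$ is $N_t(j)$ unbounded?
\item For those types, how fast does it grow?
\end{enumerate}

\subsubsection{Results.}
We answer both in Theorem \ref{main}: for every $t\ge2$, and in every characteristic,
\[
N_t(j)=j^{\Theta(j^2)}.
\]
The lower bound has two parts. First we show that any fixed system of equations in $m\times m$ matrices, including certain equalities between determinants, can be encoded in level algebras of type $t$ and socle degree $O(m)$. We pass from incidences between points and curves (Proposition \ref{incidence}) to rank conditions on forms (Proposition \ref{rank}), and then to matrices (Proposition \ref{matrices}). Then we give one such system with $m^{(1/2+o(1))m^2}$ components or more (Lemmas \ref{solutions} and \ref{rigid}). The logarithm in $j^2\log j$ comes from permuting the entries on each diagonal of a triangular matrix.

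Encoding equations by incidences goes back to von Staudt, and underlies the universality theorems of N.~Mn\"ev and R.~Vakil \cite{Mn,Va}. Here we must fit about $m^2$ unknowns into socle degree $O(m)$. For this reason we use a bounded number of curves of high degree, in place of many lines.

\section{Families $\Levalg(H)$ with many irreducible components}

\subsection{A punctual scheme that stays punctual.}
We begin with the device that will force several curves to keep a common point. Its existence comes from a dimension count in the manner of Iarrobino \cite{I1}; counts of this kind for nested Hilbert schemes of surfaces appear in \cite{RT,RS}. We use the fact that the subschemes of length $n\ge1$ supported at a given point of $\Aff^2$ form a family of dimension $n-1$ (\cite{Br}; see \cite{Pr} for arbitrary characteristic).

\begin{lemma}\label{punctual}
For each $\ell\ge2$ there are a local complete intersection $\Gamma\subset\Aff^2$ supported at the origin, and elements $\phi_1,\ldots,\phi_4,\psi_1,\ldots,\psi_r$ of $k[\Gamma]$ with $\psi_1\cdots\psi_r=0$, such that the following hold for $\phi=\phi_1\phi_2\phi_3\phi_4$.
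\begin{enumerate}[A.]
\item The subscheme defined by $(0:\phi)$ contains a curvilinear scheme of length $\ell$.
\item Let $\tilde\Gamma$ be a flat lift of $\Gamma$, with lifts $\tilde\phi_a,\tilde\psi_b\in\Lambda[\tilde\Gamma]$ such that $\prod\tilde\psi_b=0$ and $\prod\tilde\phi_a$ has constant rank. Then the generic fibre of $\tilde\Gamma$ has only one geometric point.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $m$ large and $r=2m-1$. Let $\mathcal P$ be the space of polynomials of degree at most $m^2$ on $\Aff^2$. It surjects onto $k[\Gamma]$ whenever $\Gamma$ has length at most $m^2$. Put $D=(r+4)\dim\mathcal P$. Let $X_\rho\subset\Hilb^{m^2}(\Aff^2)\times\mathcal P^{r+4}$ consist of the $(\Gamma,\phi_a,\psi_b)$ such that
\begin{enumerate}[i.]
\item $\Gamma$ is a local complete intersection; the polynomials vanishing at any given point of $\Gamma$ define smooth, pairwise transversal curves there; and $\dim k[\Gamma]/(\phi_a,\phi_{a'})\le1$ for $a\ne a'$;
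\item $\prod\psi_b=0$ in $k[\Gamma]$, and $\phi$ has rank $\rho$ on $k[\Gamma]$.
\end{enumerate}
Condition (i) is open, so $X_\rho$ is locally closed. Let $Y\subset\Gamma$ be defined by $(0:\phi)$; it has length $\rho$. Call a point of $X_\rho$ \emph{short} if each $Y\cap V(\phi_a)$ has length less than $\ell$ at each of its points. This is a constructible condition.

We first find a large $X_\rho$. Let $(\OO,\m)$ be the completed local ring of the origin. Two elements of $\m^m$ with coprime initial forms of degree $m$ generate an ideal $I\supset\m^{2m-1}$ of colength $m^2$. Counting pairs of generators modulo $\m^{2m}$, we see that these ideals form a family of dimension at least $2\dim\m^m/I=m^2-m$. Take the $r+4$ polynomials general through the origin, which costs $2m+3$ conditions. Then $\prod\psi_b\in I$, and $\dim\OO/(I,\phi)\ge\dim\OO/(\m^m,\phi)=4m-6$. So for some $\rho\le m^2-4m+6$ we have
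\begin{equation}\label{big}
\dim X_\rho\ge D+m^2-3m-3\ge D+\rho+m-9.
\end{equation}

We claim that the short points form a set of dimension at most $D+\rho+O(1)$, where $O(1)$ depends only on $\ell$. Let $p_i$ be the points of $\Gamma$. Fix the lengths $n_i,y_i$ of $\Gamma,Y$ at $p_i$, and fix which polynomials vanish at $p_i$: say $a_i$ of the $\phi$'s and $b_i\ge1$ of the $\psi$'s. The points and polynomials depend on at most $D+\sum(2-a_i-b_i)$ parameters. Once they are chosen, let $\mu_i\le n_i-1$ be the number of parameters for the part of $\Gamma$ at $p_i$. We estimate $\epsilon_i=2-a_i-b_i+\mu_i$.

If $a_i=0$, then $\epsilon_i\le n_i=y_i$. If $a_i=1$, then $n_i-y_i$ is at most the intersection number of $\phi$ and $\prod\psi_b$ at $p_i$, which is $b_i$. So again $\epsilon_i\le n_i-b_i\le y_i$. By (i) there are at most six points with $a_i\ge2$. As $\sum y_i=\rho$, it remains to show that $\mu_i\le y_i+O(1)$ at such a point.

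Let $I\subset\OO$ be the ideal of $\Gamma$ there, and put $I'=I+(\phi)$ and $I''=I:\phi$. The ideal $I''$ depends on at most $y_i$ parameters. The ring $\OO/(\phi)$ is an ordinary singularity with at most four branches. Let $\bar\OO$ be its normalization and $\mathfrak c$ the conductor, of colength at most $12$ in $\bar\OO$. The ideal $\mathfrak a=I'/(\phi)$ lies between $\mathfrak c\mathfrak a\bar\OO$ and $\mathfrak a\bar\OO$, and there are finitely many possibilities for $\mathfrak a\bar\OO$. So $I'$ depends on $O(1)$ parameters. Finally,
\[
I'I''\subset I\subset I'\cap I''.
\]
By shortness $I'+I''=I''+(\phi)$ has colength less than $4\ell$, and this ideal annihilates $(I'\cap I'')/I'I''$. Also $I''\not\subset\m^\ell$, so $I'\cap I''$ has an element of order less than $\ell+4$. By the Hilbert--Burch theorem it has at most $\ell+4$ generators. Hence $(I'\cap I'')/I'I''$ has bounded dimension, and $I$ depends on $O(1)$ further parameters. This proves the claim.

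By \eqref{big}, for $m$ large some component of $X_\rho$ has a general point that is not short. Choose such a point, in an open subset of $X_\rho$ on which the number of geometric points of $\Gamma$ is constant. Let $\Gamma_0$ be a connected component of $\Gamma$ at which some $Y\cap V(\phi_a)$ has length at least $\ell$. Since $V(\phi_a)$ is smooth there, $\Gamma_0$ satisfies (A). Given lifts on $\Gamma_0$ as in (B), take constant lifts on the rest of $\Gamma$, and represent the lifted functions by lifts of the polynomials. This is an arc of $X_\rho$, so the number of geometric points does not increase along it. Thus $\Gamma_0$, translated to the origin, satisfies (B).
\end{proof}

\subsection{Level algebras from points on curves.}
In this subsection and the next two, each statement begins by fixing some data. The constants in $O(\cdot)$ depend only on those data, and $j\gg d$ means that $j/d$ exceeds such a constant. In particular the constants do not depend on the type. We assume throughout that $t\ge2$ and $d\ge3^t$.

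Many points on a curve force that curve to survive in a deformation with constant Hilbert function, as in E.~Davis's theorem \cite{Da}. We need a version for a sequence of curves.

\begin{lemma}\label{chain}
Fix $n$. Let $W\subset\PP^2$ be finite with $\reg W\le d$, and let $f_1,\ldots,f_n$ be nonzero forms of degrees between $1$ and $d$. There is a finite local complete intersection $P$, disjoint from $W$, with the following properties.
\begin{enumerate}[A.]
\item $\reg(W\cup P)=O(d)$, the product $f_1\cdots f_n$ lies in $I_P$, and $P$ lies on no curve of degree less than $\deg f_1$.
\item Put $J_i=I_{W\cup P}:f_1\cdots f_i$. For every flat lift $\tilde J_0$ of $J_0$ there are lifts $\tilde f_i$ such that $\tilde J_i=\tilde J_{i-1}:\tilde f_i$ is a flat lift of $J_i$. Each $\tilde f_1\cdots\tilde f_i$ has constant rank on the resulting lift of $W$.
\item $\tilde f_i$ is the greatest common divisor of a graded piece of $\tilde J_{i-1}$, whose degree is $O(d)$ and does not depend on the lift.
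\end{enumerate}
\end{lemma}
\begin{proof}
Put $F_i=f_1\cdots f_i$. Define $e_n,\ldots,e_1$ by $e_i=2d+2+\sum_{l>i}(nd+e_l)$, and choose general forms $h_i$ of degree $e_i$. Let $P$ be the union of the $V(F_i,h_i)$; these are disjoint from one another and from $W$. Then (A) is clear.

The scheme $Z_i$ defined by $J_i$ is the union of a subscheme of $W$ and the $V(F_l/F_i,h_l)$ for $l>i$. Hence $e_i-1\ge\deg f_i+\reg Z_i+1$. Since $Z_{i-1}$ contains $V(f_i,h_i)$, the ideals $J_{i-1}$ and $f_iJ_i$ agree in degrees less than $e_i$. By induction and Lemma \ref{HB}, $\tilde J_{i-1}$ agrees in these degrees with $\tilde f_i\tilde J_i$, for a lift $\tilde f_i$ and a flat lift $\tilde J_i$. This gives (C), in degree $e_i-1$.

Multiplication by $\tilde f_i$ from $\tilde R/\tilde J_i$ to $\tilde R/\tilde J_{i-1}$ is injective modulo $s$, so it is split injective in each degree. Therefore $\tilde J_i=\tilde J_{i-1}:\tilde f_i$, and $\tilde f_1\cdots\tilde f_i$ has constant rank on each graded piece of $\tilde R/\tilde J_0$. Taking a piece of large degree gives (B).
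\end{proof}

Lemma \ref{punctual} involves two sequences of functions. A level algebra of type at least two can control both.

\begin{proposition}\label{incidence}
Fix $n$, and let $j\gg d$. Let $f_1,\ldots,f_n$ define smooth plane curves of degree at most $d$, and let $Y\subset S$ be finite reduced sets with $\reg S\le d$. There is a level algebra $A=R/I$ of embedding dimension three, type $t$ and socle degree $j$ with the following property. Every flat lift $\tilde I$ yields, after a finite extension of $K$, lifts $\tilde f_i$ and $\tilde p$ $(p\in S)$ such that
\begin{enumerate}[A.]
\item $f_i(p)=0$ implies $\tilde f_i(\tilde p)=0$;
\item $I_Y$ has a flat lift defining the points $\tilde p$, $p\in Y$.
\end{enumerate}
The $\tilde f_i$ are computed up to scalars from $\tilde I\otimes K$ by a procedure that commutes with field extension and depends only on $n+7$ integers in $[0,j]$ attached to $A$.
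\end{proposition}
\begin{proof}
We first construct $A$. Take $\Gamma$ from Lemma \ref{punctual} with $\ell=n+1$, and choose an affine plane containing $S$. For each $p\in S$ move $\Gamma$ by an affine transformation to a scheme $\Gamma_p$ supported at $p$, so that its curvilinear subscheme is transversal to all the given curves through $p$. Let $\Xi_p$ be the part of this curvilinear scheme whose length is $\#\{i:f_i(p)=0\}$, increased by one if $p\in Y$. The rings $k[\Gamma_p]/(0:\phi)$ and $k[\Xi_p]$ are Gorenstein, so by duality there is $\phi_5\in k[\Gamma_p]$ such that $(0:\phi\phi_5)$ defines $\Xi_p$. If $\Xi_p$ is empty take $\phi_5=0$.

Let $W=\bigcup\Gamma_p$. The set $S$ lies in a complete intersection $V(g,h)$ of type $(d,d)$, so $W\subset V(g^\mu,h^\mu)$, where $\mu$ is the length of $\Gamma$. We may therefore represent the $\phi_a$ and $\psi_b$, on all the $\Gamma_p$ at once, by nonzero forms of degree $2\mu d$.

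Let $Z_{t-1}=W\cup P$ be given by Lemma \ref{chain} for $W$ and $\psi_1,\ldots,\psi_r$. For $i\le t-2$ let $Z_i$ be a general complete intersection of type $(3^i,3^i)$. Since $d\ge3^t$, the union $W'=Z_1\cup\cdots\cup Z_{t-1}$ has regularity $O(d)$. Choose a form $f_0$ of degree $\reg W'+2$ that is a unit on $W$ and zero on the rest of $W'$. Let $Z_t$ be the scheme that Lemma \ref{chain} adds to $W'$ for the sequence
\begin{equation}\label{sequence}
f_0,\ \phi_1,\ldots,\phi_5,\ f_1,\ldots,f_n .
\end{equation}
Then $Z=Z_1\cup\cdots\cup Z_t$ is a local complete intersection, $\rho=\reg Z$ is $O(d)$, and
\begin{equation}\label{gap}
(I_{Z_l})_e=0\quad\text{for } l>i \text{ and } e\le\reg Z_i+1 .
\end{equation}
Choose a functional $\lambda_i$ on $k[Z]$ that gives a perfect pairing on the factor $k[Z_i]$ and is zero on the other factors. For $j\ge2\rho+1$ these are independent functionals on $R_j$, and we define $A$ by \eqref{dual}. For $e\le\rho+1$ the map $R_{j-e}\to k[Z]$ is onto. So $I$ agrees with $I_Z$ in these degrees, and the module of relations among the $\lambda_i$ agrees with $\bigoplus I_{Z_i}$.

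Now let $\tilde I$ be a flat lift. By Lemma \ref{HB} its elements of degree at most $\rho$ generate a flat lift $\tilde I_Z$. This defines a lift $\tilde Z=\bigcup\tilde Z_i$, and $\tilde A_j$ is a quotient of $\Lambda[\tilde Z]$. Lift the $\lambda_i$ to functionals $\tilde\lambda_i$ on $\tilde A_j$. They generate $\Hom_\Lambda(\tilde A,\Lambda)$, so all relations among the $\lambda_i$ lift. In degrees at most $\rho+1$, the lifted relations hold among the $\tilde\lambda_i$ as functionals on $\Lambda[\tilde Z]$.

We next show that each $\tilde Z_i$ is defined by a flat lift of $I_{Z_i}$. Suppose inductively that on $\tilde Z_i\cup\cdots\cup\tilde Z_t$ every relation of degree at most $\rho+1$ among $\lambda_i,\ldots,\lambda_t$ lifts to one among $\tilde\lambda_i,\ldots,\tilde\lambda_t$. The lifted relations form a direct summand in each degree. By \eqref{gap} we may apply Lemma \ref{HB} to them, with $v=(1,0,\ldots,0)$. After replacing $\tilde\lambda_i$ by $\sum_l\tilde v_l\tilde\lambda_l$, we get a flat lift $\tilde I_{Z_i}$ that annihilates $\tilde\lambda_i$. Since $\tilde\lambda_i$ gives a perfect pairing on $\Lambda[\tilde Z_i]$, this ideal vanishes on $\tilde Z_i$, and so defines it. It is the unit ideal on $\tilde Z_l$ for $l>i$, so $\tilde\lambda_i$ is zero there. Restricting relations to $\tilde Z_{i+1}\cup\cdots\cup\tilde Z_t$ completes the induction.

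We can now apply Lemma \ref{chain} twice. For $\tilde Z_{t-1}$ it gives lifts $\tilde\psi_b$ whose product has constant rank on $\tilde W$, and hence is zero there. For $\tilde Z$ it gives lifts of the forms \eqref{sequence}, all of whose initial products have constant rank. As $\tilde f_0$ is a unit on $\tilde W$, Lemma \ref{punctual} shows that the generic fibre of $\tilde\Gamma_p$ has one geometric point. After a finite extension, this point gives a lift $\tilde p$.

If $f_i(p)=0$, then by the choice of $\Xi_p$ the rank of the initial product on $k[\Gamma_p]$ drops when the factor $f_i$ is included. The same is then true over $K$. So $\tilde f_i$ is not a unit on the generic fibre of $\tilde\Gamma_p$, which proves (A). The colon ideal of $I_Z$ by the product of all the forms \eqref{sequence} is $I_Y$. Its flat lift from Lemma \ref{chain} defines a subscheme of $\tilde W$, which proves (B). Finally, the $\tilde f_i$ are computed from $\tilde I\otimes K$ using $\rho$ and the $n+6$ degrees in Lemma \ref{chain}(C).
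\end{proof}

Let $\mathcal L$ be the disjoint union of copies of $\Levalg(H)$, one for each $H=(1,3,\ldots,t)$ of socle degree $j$ and each choice of the $n+7$ integers. We view $A$ as a point of $\mathcal L$. There are at most $r_j^{\,j}$ Hilbert functions, so
\begin{equation}\label{pigeon}
\nu(\mathcal L)\le j^{O(j)}N_t(j).
\end{equation}

\subsection{Rank conditions on forms.}
We first turn incidences into polynomial equations that hold at given points.

\begin{lemma}\label{pointwise}
Fix finitely many polynomials $\Theta\in\mathbb Z[U_1,\ldots,U_n]$ without constant term, and let $j\gg d$. Suppose that they are homogeneous for weights $e_1,\ldots,e_n\in[0,d]$. There is a decoding on a scheme $\mathcal L$ satisfying \eqref{pigeon}, with the following property.

Let $u_i\in R_{e_i}$, and let $Y\subset T$ be finite reduced sets with $\reg T\le d$. Then there is a point of $\mathcal L$ at which every arc decodes to a lift $\tilde u$ of $u$. Moreover, after a finite extension there are lifts $\tilde p$ $(p\in T)$ such that
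\begin{enumerate}[A.]
\item for each $\Theta$ and $p$, $\Theta(u)(p)=0$ implies $\Theta(\tilde u)(\tilde p)=0$;
\item $I_Y$ has a flat lift defining the points $\tilde p$, $p\in Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Writing each variable as a difference of two, we may assume that no $u_i$ vanishes at a point of $T$. Write each $\Theta(u)$ as $(v+\sum M)-(v+\sum M')$, where the $M,M'$ are monomials in the $u_i$ and $v$ is a general form. List all the partial products and partial sums, with extra copies where needed. We obtain a list $u_1,\ldots,u_{n'}$ of bounded length, extending $u$, of forms of degrees $e_a=O(d)$ that vanish nowhere on $T$. It comes with relations
\begin{equation}\label{gates}
u_a=u_b,\qquad u_a+u_b=u_c,\qquad u_au_b=u_c,
\end{equation}
each involving distinct indices. These relations formally imply, for each $\Theta$, that $\Theta(u)=u_a-u_b$ for a certain pair $a\ne b$. Put $u_0=1$ and $e_0=0$.

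Choose a point $o\notin T$ with $z(o)=1$, and coordinate vectors for the points of $T$. For $0\le a\le n'$ let $g_a$ be a general form of degree $d+2+e_a$ such that
\[
g_a(o)=1,\qquad g_a(p)=u_a(p)\quad(p\in T).
\]
Consider the following curves:
\begin{enumerate}[i.]
\item two lines through $o$, and all the $g_a$;
\item $g_a-g_b$, whenever $a\ne b$ and $e_a=e_b$;
\item $g_a+g_b-g_c$ for each sum in \eqref{gates}, and $g_ag_b-g_cg_0$ for each product;
\item $g_a-u_ag_0$, for $1\le a\le n$.
\end{enumerate}
At any point outside $T\cup\{o\}$ the $1$-jets of the $g_a$ can be chosen arbitrarily and independently. At a point of $T\cup\{o\}$ their values are nonzero and their differentials are arbitrary. A condition of codimension three on $1$-jets therefore holds at no point outside $T\cup\{o\}$. It follows, in any characteristic, that all these curves are smooth and that no three of the $g_a$ have a common zero. Likewise the schemes $V(g_a,g_b)$ and $V(g_a-g_c,g_b)$, for distinct indices with $e_a=e_c$ in the second case, are finite and reduced. Let $S$ be their union with $T\cup\{o\}$. Then $\reg S=O(d)$, and we apply Proposition \ref{incidence}, repeating a curve if necessary to have a fixed number of them. This gives (B).

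Consider an arc. The lifted lines determine $\tilde o$, and we normalize so that $z(\tilde o)=1$ and $\tilde g_a(\tilde o)=1$. We use the following observation. If $V(f,g)\subset S$ is reduced, and $\tilde f,\tilde g$ vanish at the lifts of its points, then $(\tilde f,\tilde g)$ is the ideal of those lifts.

The lift of $g_a-g_b$ thus lies in $\langle\tilde g_a,\tilde g_b\rangle$. It vanishes at $\tilde o$, so it is a scalar multiple of $\tilde g_a-\tilde g_b$. In the same way the lift of $g_ag_b-g_cg_0$ is a multiple of $\tilde g_a\tilde g_b-\tilde g_c\tilde g_0$. The lift of $g_a+g_b-g_c$ lies in
\[
\langle\tilde g_a-\tilde g_c,\tilde g_b\rangle\cap\langle\tilde g_b-\tilde g_c,\tilde g_a\rangle=\langle\tilde g_a+\tilde g_b-\tilde g_c\rangle .
\]
The lift of $g_a-u_ag_0$ lies in $(\tilde g_a,\tilde g_0)$, so it is a multiple of $\tilde g_a-\tilde u_a\tilde g_0$ for a unique lift $\tilde u_a$. This defines the decoding.

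For $p\in T$ put $w_a=\tilde g_a(\tilde p)/\tilde g_0(\tilde p)$. The curves (iv) pass through $p$, so $w_a=\tilde u_a(\tilde p)$ for $a\le n$. The curves belonging to the relations \eqref{gates} pass through $p$, so the $w_a$ satisfy these relations. Hence $\Theta(\tilde u)(\tilde p)=w_a-w_b$ for the pair $a,b$ attached to $\Theta$. If $\Theta(u)(p)=0$, then $g_a-g_b$ vanishes at $p$, and so $w_a=w_b$. This proves (A).
\end{proof}

Let $P$ be a matrix over $\mathbb Z[x,y,z,U_1,\ldots,U_n]$. Give $U_i$ a weight $e_i\in[0,d]$. Suppose that $P$ is then homogeneous of degree zero as a map $F\to G$ of nonzero graded free modules, with generators of degrees in $[-d,d]$. The space $\prod R_{e_i}$ is partitioned according to the rank of the linear map $P(u)_0:F_0\to G_0$. We call the parts the \emph{rank loci} of $P$.

\begin{proposition}\label{rank}
Fix $P$, and let $j\gg d$. For any such choice of degrees, each rank locus $X$ satisfies $\nu(X)\le j^{O(j)}N_t(j)$.
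\end{proposition}
\begin{proof}
We use a Bourbaki sequence to express the rank by the Hilbert function of a set of points. Let $u\in X$, and let $v_1,v_2,v_3$ be $x^{d+1},y^{d+1},z^{d+1}$. The map
\[
P'=(P(u),v_1,v_2,v_3):F'=F\oplus G(-d-1)^3\longrightarrow G
\]
is surjective on sheaves. Its kernel is a vector bundle $E$ of rank $e\ge2$, and $H^0(E)=\ker P(u)_0$. We have $H^1(E(i))=(\operatorname{coker}P')_i=0$ for $i>4d$, and $H^2(E(i))=0$ for $i\ge2d$. So $E$ is $(4d+2)$-regular, and for $b=4d+3$ the sections of $E(b)$ generate all $1$-jets. Hence $e-1$ general sections are dependent exactly on a finite reduced scheme $Y$. They give an exact sequence
\begin{equation}\label{bourbaki}
0\to\OO(-b)^{e-1}\xrightarrow{\ \sigma\ }E\to\mathcal I_Y(a)\to0,\qquad a=c_1(E)+(e-1)b .
\end{equation}
It shows that $\reg Y=O(d)$ and $h^0(E)=h^0(\mathcal I_Y(a))$.

View $\sigma$ as a matrix of forms with values in $F'$. Let $T$ be the union of $Y$ and a reduced complete intersection of type $(d',d')$, where $d'=O(d)$ exceeds the degrees of the entries of $P'\sigma$. We apply Lemma \ref{pointwise}, taking as variables $x,y,z$, the $u_i$, the $v_i$ and the entries of $\sigma$. The polynomials $\Theta$ are the entries of $P'\sigma$ and the maximal minors of $\sigma$.

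An arc gives lifts of all the variables, hence matrices $\tilde P'$ and $\tilde\sigma$. The entries of $\tilde P'\tilde\sigma$ vanish on the lift of $T$. Evaluation on this lift is injective in degrees less than $d'$, so $\tilde P'\tilde\sigma=0$. Thus $\tilde\sigma$ maps into the bundle $\tilde E=\ker\tilde P'$. Its degeneracy scheme has special fibre $Y$ and contains the lifts of the points of $Y$, so it is their union $\tilde Y$. Therefore \eqref{bourbaki} holds over $K$ as well, and Lemma \ref{pointwise}(B) gives
\[
h^0(\tilde E_K)=h^0(\mathcal I_{\tilde Y_K}(a))=h^0(\mathcal I_Y(a))=h^0(E).
\]
So $P(\tilde x,\tilde y,\tilde z,\tilde u)_0$ has constant rank. Apply to $\tilde u$ the change of coordinates that takes $\tilde x,\tilde y,\tilde z$ to $x,y,z$. The result is an arc of $X$ at $u$. Thus every closed point of $X$ is encoded in $\mathcal L$, and Lemma \ref{compare} and \eqref{pigeon} finish the proof.
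\end{proof}

We will use this as follows. Take finitely many homogeneous linear systems whose unknowns are forms, and whose coefficients are polynomials in $x,y,z$ and $u$. Let $P$ be their direct sum. Along an arc in a rank locus of $P$, every solution of each of the systems lifts.

\subsection{Systems of matrix equations.}
\begin{definition}
A \emph{matrix system} has finitely many unknown scalars $\tau$ and unknown square matrices $B,C_1,\ldots,C_n$. Put $\chi(C)=\det(x+yB+zC)$. The system consists of finitely many equations of two kinds:
\begin{enumerate}[i.]
\item $Q=0$, where $Q$ is a noncommutative polynomial in the matrices, with coefficients in $\mathbb Z[\tau]$;
\item $\chi(C_i)=\chi(C_l)$.
\end{enumerate}
Call $C$ \emph{good} if $x+yB+zC$ has corank at most two at every point of $\PP^2$. We denote by $\mathcal M(m)$ the locally closed set of $m\times m$ solutions for which $B$ has distinct eigenvalues and each matrix occurring in an equation (ii) is good.
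\end{definition}

\begin{proposition}\label{matrices}
Fix a matrix system. For $m\ge3^t$ and $j\gg m$ we have $\nu(\mathcal M(m))\le j^{O(j)}N_t(j)$.
\end{proposition}
\begin{proof}
Goodness is an open condition, and it holds for a general matrix commuting with $B$. So every matrix is a difference of two good ones. Substitute such a difference for each $C_i$ that occurs in no equation (ii). The new solution set maps onto the old one, so we may replace $\mathcal M(m)$ by a set $\mathcal M$ of solutions in which all the $C_i$ are required to be good.

We first describe a pair $B,C$, with $C$ good, by four forms. Put $M=x+yB+zC$, $f=\det M$ and $U=(R/(z))_{m-1}$. Choose a row vector $\gamma$ that kills no eigenvector of $B$, and let $\alpha=\gamma\adj M$. Then $\alpha M=f\gamma$. On diagonalizing $B$ we see that the entries of $\alpha$ reduce modulo $z$ to a basis of $U$. This identifies $k^m$ with $U$, independently of $C$.

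The entries of $\alpha$ span the same space as the maximal minors of the $m\times(m-1)$ matrix $M'=M|_{\ker\gamma}$, and they have no common zero on $z=0$. So they generate the saturated ideal $J$ of a finite scheme, and $f\in J$. Choose $g\in J_{m-1}$ prime to $f$. By linkage \cite[\S21.10]{Ei}, $((f,g):J)/(f,g)$ is a twist of the canonical module of $R/J$. It is presented by the transpose of $M'$, so it needs at most two generators at each point of $\PP^2$. Choose forms $h,h'$ of degree $2m$ that generate it at every point of $V(f,g)$. Then $J=(f,g):(h,h')$, since these saturated ideals agree locally. Define
\begin{align}
V&=\{a\in R_{m-1}: ha,\,h'a\in(f,g)\},\label{V}\\
W&=\{(a,b,c,\lambda)\in V^3\times k: xa+yb+zc=\lambda f\}.\label{W}
\end{align}
Then $V=J_{m-1}$ maps isomorphically to $U$. The first projection $W\to V$ is injective: if $a=0$, then $\lambda=0$ because $f$ is monic in $x$, and then $b=0$ by reducing modulo $z$. Hence
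\[
W=\{(\alpha\xi,\ \alpha B\xi,\ \alpha C\xi,\ \gamma\xi):\xi\in k^m\}.
\]
Thus $f,g,h,h'$ determine $B$ and $C$, as the operators $a\mapsto b$ and $a\mapsto c$ on $U$.

For a point of $\mathcal M$, do this for each $C_i$, with the same $\gamma$. Let $u$ consist of the scalars $\tau$ and all the $f_i,g_i,h_i,h_i'$. The procedure just described gives operators $B_i,C_i$ on $U$. We take $(\tau,B_1,C_1,\ldots,C_n)$, written in the monomial basis, as our decoding. At $u$ its value is a conjugate of the given point. As $\mathrm{GL}_m$ is connected, the two lie on the same components of $\mathcal M$.

Now consider these linear systems, in which ideal memberships and congruences are expressed by unknown cofactors:
\begin{enumerate}[a.]
\item \eqref{V} and \eqref{W}, for each $i$;
\item $\lambda(f_i-f_l)=0$ in a scalar unknown $\lambda$, for each equation (ii);
\item the system expressing $Q\xi=0$ for $\xi\in U$, for each equation (i) and for each $Q=B_i-B_1$.
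\end{enumerate}
In (c) we use one copy of \eqref{W} for each letter in each monomial of $Q$, and require the input of a letter to be congruent modulo $z$ to the output of the letter applied before it. The direct sum of these systems is a matrix $P$ that does not depend on $m$, with degrees $O(m)$.

Let $\tilde u$ be an arc in the rank locus of $u$. Since $\tilde R/(\tilde f_i,\tilde g_i)$ is flat, the modules $\tilde V_i$ and $\tilde W_i$ are kernels of maps of free $\Lambda$-modules. By (a) they reduce to $V_i$ and $W_i$. So $\tilde W_i\to\tilde V_i\to U\otimes\Lambda$ are isomorphisms, and the decoding gives lifts $\tilde B_i,\tilde C_i$. By (c) each lifted $Q$ kills a lift of every vector of $U$, so it is zero. Thus the $\tilde B_i$ are all equal, say to $\tilde B$, and the equations (i) hold.

Let $\tilde\alpha$ be the row of forms in $\tilde V_i$ that reduce modulo $z$ to the monomial basis. By the definition of $\tilde W_i$, the row $\tilde\alpha(x+y\tilde B+z\tilde C_i)$ is divisible by $\tilde f_i$. Multiply by the adjugate. The entries of $\tilde\alpha$ have no common factor, so $\tilde f_i$ divides $\chi(\tilde C_i)$, which has the same degree. The determinants are monic in $x$, so (b) gives the equations (ii).

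Hence $u$ encodes a conjugate of the given point. There are $O(m^2)$ rank loci, and we apply Lemma \ref{compare} to their disjoint union, together with Proposition \ref{rank}.
\end{proof}

\subsection{A determinantal equation with many solutions.}
Let $m$ be large, with $m-1\ne0$ in $k$. Let $\mu$ be the group of $(m-1)^9$-th roots of unity, and $\omega$ a generator. Let $J$ be the $m\times m$ matrix with ones just above the diagonal and zeros elsewhere, and $J'$ its transpose. Put
\begin{gather*}
D_\tau=\operatorname{diag}(1,\tau,\ldots,\tau^{m-1}),\qquad D=D_\omega,\qquad \Delta=\prod_{i=1}^m i!,\\
T=\sum_{i=0}^{m-1}q^{\binom i2}J^i,\qquad T'=\sum_{i=1}^{m-1}q^{\binom{m-i}2}J'^{\,i}.
\end{gather*}
We study the equation
\begin{equation}\label{det}
\det(xT+yT'+zX)=\det(xT+yT'+zDTD)
\end{equation}
in an upper triangular matrix $X$. The convex exponents play the same role as in O.~Viro's patchworking \cite{Vi}: as $q\to0$, the coefficient of each power of $y$ is dominated by a single permutation.

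\begin{lemma}\label{solutions}
There is $q\in\mu$ such that \eqref{det} has at least $\Delta/2$ isolated solutions, and its right side defines a smooth curve meeting $z=0$ in $m$ distinct points.
\end{lemma}
\begin{proof}
Regard $q$ as a variable, and write $X_{uv}=q^{\binom{v-u}2}a_{uv}$ for $u\le v$. The $(u,v)$ entry of $xT+yT'+zX$ carries the factor $q^{\binom e2}$, where $e\in[0,m-1]$ is the residue of $v-u$ modulo $m$. If a permutation uses exactly $i$ entries below the diagonal, its residues add up to $im$. By strict convexity its exponent of $q$ is at least $m\binom i2$, with equality only for the rotation $u\mapsto u+i$. Hence
\begin{equation}\label{expand}
\det(xT+yT'+zX)=\sum_{i=0}^{m-1}\pm q^{m\binom i2}y^ip_i,\qquad
p_i\equiv\prod_{u=1}^{m-i}(x+a_{u,u+i}z)\pmod q .
\end{equation}
Here $p_i$ is a form of degree $m-i$ in $x,z$. Its coefficient of $x^{m-i-l}z^l$ has degree $l$ in the $a_{uv}$, and all degrees in $q$ are at most $m^3$. The right side $f$ of \eqref{det} corresponds to $a_{uv}=\omega^{u+v-2}$. For $f$, the reductions $\bar p_i$ modulo $q$ are squarefree, and $\bar p_i,\bar p_{i+1}$ are coprime.

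We first show that $f$ is smooth over $\overline{k(q)}$. It is smooth along $y=0$, since $p_0$ is squarefree, and at $(0:1:0)$, since $p_{m-1}$ is a nonzero linear form. Extend the $q$-adic valuation, and scale any other point so that $\min(\val x,\val z)=0$. The minimum of $m\binom i2+i\val y$ is attained at one index or at two consecutive ones. If the point were singular, then rescaling $y$ and reducing would give a singular point of $\bar p_i=0$ or of $\bar p_i+y\bar p_{i+1}=0$, with $y\ne0$ and $(x,z)\ne(0,0)$. There is none. Also $f(x,y,0)$ is squarefree: it has the simple factor $x$, and the Newton polygon of $f(1,y,0)$ has $m-1$ distinct slopes. In every characteristic, singular ternary and binary forms of degree $m$ are detected by discriminants of degrees $3(m-1)^2$ and $2m-2$ \cite{De}. So the assertion about the curve fails for at most $3m^5$ values of $q$.

For $q\ne0$, equation \eqref{det} says that the $p_i$ on the two sides agree. This is a system $\Phi=0$ of $n=\binom{m+1}2\le m^2$ equations in the $n$ unknowns $a_{uv}$, and the product of its degrees is $\Delta$. At $q=0$ its solutions are obtained by permuting the values $\omega^{u+v-2}$ on each diagonal. There are $\Delta$ of them, and at each the Jacobian is, up to sign, a nonzero product of Vandermonde determinants. We must show that at least half as many solutions remain isolated for most $q$.

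Homogenize the equations on $\PP^1\times\PP^n$, with degree $m^3$ on the first factor and coordinates $a_0,\ldots,a_n$ on the second. Let $\mathcal C$ be the normalization of the union of the components through these $\Delta$ points. It is a smooth projective curve, and $q$ is nonconstant and separable on each of its components. By the bihomogeneous B\'ezout inequality \cite[\S12.2]{Fu}, $q:\mathcal C\to\PP^1$ has degree at most $\Delta$, hence exactly $\Delta$, and the hyperplane class of $\PP^n$ has degree at most $nm^3\Delta$ on $\mathcal C$. Let $\mathcal J_b$ be the maximal minor of $(\partial\Phi/\partial a_0,\ldots,\partial\Phi/\partial a_n)$ omitting column $b$. Then $\mathcal J_0$ has bidegree at most $(m^5,m^3)$ and vanishes on no component of $\mathcal C$. So it has at most $2m^8\Delta$ zeros on $\mathcal C$, counted with multiplicity.

Let $p\in\mathcal C$ lie over $q_0\ne\infty$, with ramification index $e_p$. We claim that
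\begin{equation}\label{ramification}
\ord_p\mathcal J_0\ge e_p-1+\ord_pa_0 .
\end{equation}
Choose a chart $a_b=1$ containing $p$. Euler's relation gives $\mathcal J_0=\pm a_0\mathcal J_b$ on $\mathcal C$, so we need $\ord_p\mathcal J_b\ge e_p-1$. This is the classical comparison of the Jacobian with the different, and we recall the argument. Let $\pi_1$ be a uniformizer at $p$, with conjugates $\pi_1,\ldots,\pi_{e_p}$ over $k((q-q_0))$. Write the affine coordinates of the branch as $\beta(\pi_1)$, where $\beta$ is a vector of polynomials over $k[[q-q_0]]$. The $\beta(\pi_i)$ are distinct solutions of $\Phi=0$, since $q$ and the coordinates generate the function field. Write $\Phi(a)=Q(a)(a-\beta(\pi_1))$, with $Q$ a matrix of polynomials over the completed local ring of $p$. The polynomial $\det Q(\beta(\pi))$ in $\pi$ vanishes at $\pi_2,\ldots,\pi_{e_p}$ and has the value $\mathcal J_b$ at $\pi_1$. So $\prod_{i\ge2}(\pi_1-\pi_i)$ divides $\mathcal J_b$, and each factor has order at least one. This proves the claim.

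By \eqref{ramification}, a point with $\mathcal J_0(p)\ne0$ is unramified and is a simple solution of the affine system. At every other point $e_p\le2\ord_p\mathcal J_0$. The indices in each fibre add up to $\Delta$. So a fibre with fewer than $\Delta/2$ simple solutions contains at least $\Delta/4$ zeros of $\mathcal J_0$, and there are at most $8m^8$ such fibres. Since $|\mu|=(m-1)^9>8m^8+3m^5$, some $q\in\mu$ has all the required properties.
\end{proof}

It remains to express the constants in \eqref{det}, and the triangular shape of $X$, by a number of equations that does not grow with $m$.

\begin{lemma}\label{rigid}
There is a matrix system, independent of $m$, with $\nu(\mathcal M(m))\ge\Delta/2$ for all large $m$ such that $m-1\ne0$ in $k$.
\end{lemma}
\begin{proof}
We name the unknowns after their intended values. Take scalars $\omega,q,q',q'',\kappa$, the last three standing for $q^{-1},q^{m-1},q^{\binom m2}$. For each of these five scalars $\tau$, take scalars $\tau_0=\tau,\tau_1,\ldots,\tau_8$ and matrices $D_{\tau_0},\ldots,D_{\tau_8}$. Put $\tau_9=1$ and $D=D_\omega$. The other unknown matrices are $J,J',E,E',T,T',G,G',B,C,C_0,\ldots,C_4$. The equations are
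\begin{gather}
DD_{\tau_i}=D_{\tau_i}D,\quad JD_{\tau_i}=\tau_iD_{\tau_i}J,\quad D_{\tau_i}E=E,\quad D_{\tau_i}E'=\tau_{i+1}E';\label{e1}\\
DJ'=\omega J'D,\qquad JJ'J=J;\label{e2}\\
T=1+JD_{q'}TD_q,\qquad q''T'=\kappa J'+J'D_qT'D_{q'};\label{e3}\\
TB=T',\qquad TC_0=DTD,\qquad \chi(C)=\chi(C_0);\label{e4}\\
GG'=1,\qquad GBG',\ GC_3G',\ GC_4G'\text{ commute with }D;\label{e5}\\
C=G(C_1-C_2)G',\qquad\chi(C_1)=\chi(C_3),\qquad\chi(C_2)=\chi(C_4).\label{e6}
\end{gather}

Take $q$ from Lemma \ref{solutions}. Each isolated solution $X$ of \eqref{det} gives a solution $\xi_X$ of the system, as follows. Let $\tau_{i+1}=\tau_i^{m-1}$, let $E,E'$ be the matrix units in positions $(1,1),(m,m)$, and let $C=T^{-1}X$. Then \eqref{e1}--\eqref{e4} hold. The matrix $B=T^{-1}T'$ has distinct eigenvalues, and $C,C_0$ are good because their curve is smooth. Let $G$ diagonalize $B$, with inverse $G'$. Let $GC_2G'$ be a general upper triangular matrix, so that $GC_1G'$ is one too. Let $GC_3G'$ and $GC_4G'$ be the diagonal parts of $GC_1G'$ and $GC_2G'$. Then $\chi(C_1),\ldots,\chi(C_4)$ are products of lines with no three concurrent, so $C_1,\ldots,C_4$ are good. Thus $\xi_X\in\mathcal M(m)$.

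Consider an arc at $\xi_X$. After conjugating by a lift of the identity, $\tilde D$ is diagonal. The equation $JD=\omega DJ$ then confines $\tilde J$ to the entries just above the diagonal, and a diagonal conjugation makes $\tilde J=J$. Now \eqref{e1} gives $\tilde D_{\tau_i}=D_{\tilde\tau_i}$ and $\tilde\tau_{i+1}=\tilde\tau_i^{m-1}$. So all the scalars are roots of unity, and are constant. By \eqref{e2}, $\tilde J'=J'$. Each equation \eqref{e3} has a unique solution, since the linear part of its right side is a nilpotent operator. Hence $T,T',B,C_0$ are constant along the arc.

We next show that $\tilde C$ is upper triangular. Let $L=G(x+yB+zC_1)G'$, with diagonal entries $l_1,\ldots,l_m$ and entries $zc_{uv}$ above them. The submatrix on the rows and columns $\ge u$ has corank exactly one at every point of the line $l_u=0$. Indeed, at its intersection with $l_v=0$, for $v>u$, the minor omitting row $v$ and column $u$ contains the general entry $c_{uv}$ with coefficient $\pm z\prod_{w>u,\,w\ne v}l_w\ne0$.

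By \eqref{e5} and \eqref{e6}, $\tilde L$ is diagonal modulo $z$, and $\det\tilde L=\prod\tilde l_u$ for lifts $\tilde l_u$ that are monic in $x$. On the line $\tilde l_1=0$ the kernel of $\tilde L$ is therefore a line subbundle of the trivial bundle. On the special fibre it is spanned by the first basis vector. So it has degree zero, and is spanned by a vector in $\Lambda^m$. Evaluating at the point $z=0$ of the line shows that this vector is a multiple of the first basis vector. Hence the first column of $\tilde L$ is $(\tilde l_1,0,\ldots,0)$. Repeating the argument on the successive submatrices, we find that $\tilde L$ is upper triangular. The same holds for $C_2$, so $\tilde C$ is upper triangular.

By \eqref{e4}, $T\tilde C$ is now a lift of the isolated solution $X$ of \eqref{det}. Hence $\tilde C=C$. For every word $w$, the function $\operatorname{tr}(C\,w(J,J'))$ is invariant under conjugation. So it is constant along every arc at $\xi_X$, and therefore on every component through $\xi_X$. Since $J,J'$ generate the full matrix algebra, these traces determine $X$. Thus different $\xi_X$ lie on different components.
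\end{proof}

\subsection{The number of components.}
We can now prove the main result.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let $k$ be algebraically closed and let $t\ge2$. For every sufficiently large $j$ there is a Hilbert function $H=(1,3,\ldots,t)$ of socle degree $j$ such that $\Levalg(H)$ has at least $j^{cj^2}$ irreducible components. Moreover, as $j\to\infty$,
\[
c\,j^2\log j\le\log N_t(j)\le(t+o(1))\,j^2\log j .
\]
\end{theorem}
\begin{proof}
The upper bound is Lemma \ref{upper}. For the lower bound, apply Proposition \ref{matrices} to the system of Lemma \ref{rigid}. There is a constant $c_0$ such that, for $m$ large in terms of $t$, with $m-1\ne0$ in $k$, and for $j\ge c_0m$,
\[
\tfrac12\prod_{i=1}^m i!\ \le\ j^{O(j)}N_t(j).
\]
None of the estimates leading to $c_0$ depends on $t$ or on $k$. One of the two values $m=\lfloor j/c_0\rfloor$ and $m=\lfloor j/c_0\rfloor-1$ has $m-1\ne0$ in $k$. Since $\log\prod_{i\le m}i!=(\tfrac12+o(1))m^2\log m$, any $c<1/(2c_0^2)$ will do.
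\end{proof}

\begin{remark}
The same lower bound holds for the family of finite subschemes of $\PP^3$ having a level coordinate ring and $h$-vector $H$. Those that miss a fixed plane form an open subfamily. It maps to $\Levalg(H)$ by Artinian reduction, and cones show that the map is onto. We do not know whether the bound holds for reduced sets of points.

In contrast with the sequences of \cite{BI}, our $H$ is not given by a formula: it is selected by the pigeonhole principle in \eqref{pigeon}. The constant $c$ that the proof yields is very small. It remains open whether $\log N_t(j)/(j^2\log j)$ has a limit, and how such a limit would depend on $t$.
\end{remark}

\end{document}
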